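\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmpl}[thm]{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Sub}{\mathcal{S}}
\newcommand{\Id}{\mathcal{I}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Bimodules over arbitrary subfields]{Bimodules of central simple algebras\\ over arbitrary subfields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a maximal subfield of a central simple algebra $A/F$, separable or not. To each $K$-$K$ sub-bimodule $V$ of $A$ we attach a biset $S(V)$ in a finite group, whose size gives $\dim_KV$. We prove that $S(V)S(W)\subseteq S(VW)$, and that $S$ is an isomorphism onto an explicit semiring exactly when $K/F$ is a simple extension. The separable case is due to Matzri, Rowen, Saltman and Vishne. When $K$ is not maximal, the semiring of sub-bimodules is a complete invariant of the centralizer of $K$.
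\end{abstract}

\maketitle

\section{Introduction}

Throughout, $A$ is a central simple algebra of degree $n$ over a field $F$, and $K$ is a subfield of $A$ containing $F$. We call $K$ \emph{maximal} if $[K:F]=n$, and \emph{simple} if $K=F(\theta)$ for some $\theta$. Bimodules are finite dimensional and centralized by $F$, unadorned tensor products are over $F$, and $\dim_K$ is the left dimension. The $K$-$K$ sub-bimodules of $A$ form a semiring $\Sub(A,K)$ under the sum and product of subspaces. Our aim is to describe this semiring for every $K$.

Suppose $K$ is maximal. Let $L$ be its normal closure, $G=\Aut(L/F)$ and $H=\Aut(L/K)$. An \emph{$H$-biset} in a group containing $H$ is a union of double cosets of $H$. The main theorem of Matzri, Rowen, Saltman and Vishne \cite[Section~4]{MRSV} states that if $K/F$ is separable, then $\Sub(A,K)$ is isomorphic to the semiring of $H$-bisets in $G$. Their proof diagonalizes $K$ and multiplies matrix units. An inseparable field cannot be diagonalized, and its bimodules need not be semisimple. Such maximal subfields occur already in cyclic division algebras of degree $p$ in characteristic $p$.

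The remedy is to enlarge the group. Let $q=p^e$ be the inseparable degree of $K/F$, and put
$$\Gamma=G\times(\Z/p\Z)^e .$$
The composition factors of a sub-bimodule $V$ define an $H$-biset $S(V)\subseteq\Gamma$ with $\dim_KV=|S(V)|/|H|$. We determine which bisets occur, and prove for every maximal subfield that
$$S(V)S(W)\subseteq S(VW).$$
If $K$ is simple, equality holds and $S$ is an isomorphism of semirings onto its image. If $K$ is not simple, equality fails for some $V,W$, and $\Sub(A,K)$ is infinite, so that no description by subsets of a finite group is possible. This is our main result, Theorem~\ref{main}. For $q=1$ it is the theorem of \cite{MRSV}.

The starting point is that $\Sub(A,K)$ depends only on the centralizer of $K$, and can be computed from ideals of its enveloping algebra (Theorem~\ref{ideals}). For subfields that are not maximal we prove the converse (Theorem~\ref{rigid}): the semiring determines the centralizer, together with its subfield $F$. Thus the finite combinatorics of the maximal case gives way to a complete invariant.

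We also extend the applications in \cite{MRSV}. For simple $K$ we find the subalgebras containing $K$ and the eventual behavior of the powers $V^m$. For any maximal $K$, with $F$ infinite, we determine when $Ka$ is a Kummer space. In prime power degree we obtain a Cauchy--Davenport inequality for sub-bimodules.

Several ingredients have a history. Products of composites of arbitrary finite field extensions, and their relation to double cosets in the separable case, go back to Jacobson \cite{J}; see also Hochschild \cite{Ho} and, for the later theory of such bimodules, \cite{NP}. Bimodules over a commutant are described by one-sided ideals in the theory of quantum relations over $\mathbb C$ \cite{W,GP}. Theorem~\ref{ideals} is an algebraic form of these ideas, and we regard it as preparation. Bavula \cite{B} treats the \emph{subalgebras} between a field and its endomorphism ring, for arbitrary finite extensions, by differential operators and automorphisms. The sumset bound we use is due to Yuzvinsky \cite{Y} and Eliahou and Kervaire \cite{EK}. Linear addition theorems for subspaces over the center of a field or division ring are in \cite{EKL,Le}. The idea that a semiring of subspaces may determine an algebra appears, for $C^*$-algebras, in \cite{KR}. To our knowledge, the inseparable case of Theorem~\ref{main} and Theorem~\ref{rigid} are new.

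\section{Writing products in terms of the centralizer}

In this section $B$ is any semisimple subalgebra of $A$ containing $1$, and $C=\operatorname{C}_A(B)$. We write $\Sub(A,B)$ for the semiring of $B$-$B$ sub-bimodules of $A$. Bimodules over $C$ are viewed as left modules over $C^e=C\otimes C^{\op}$, and likewise for $B$.

\begin{lem}\label{frob}
We have $\End_{B^e}(A)=C^e$. Over each of $B^e$ and $C^e$, the module $A$ is faithful, projective and injective, and every finite dimensional module embeds in a power of $A$.
\end{lem}

\begin{proof}
Both algebras embed in $A\otimes A^{\op}=\End_F(A)$, where the centralizer of $B^e$ is $C^e$. The algebra $C=\End_{B\otimes A^{\op}}(A)$ is semisimple, since $B\otimes A^{\op}$ is. Hence $A$ is projective over $B$ and over $C$ on either side, and $A\otimes A$ is projective over $B^e$ and $C^e$. So is its bimodule summand $A$.

Semisimple algebras are Frobenius, and so are their tensor products. Over a Frobenius algebra projective modules are injective and every finite dimensional module embeds in a free module \cite[\S\S15--16]{La}. Finally, an algebra embeds in a finite power of any finite dimensional faithful module.
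\end{proof}

Let $\Id(C)$ be the set of left ideals of $C^e$. For $V\in\Sub(A,B)$ and $I\in\Id(C)$ put
$$V^\perp=\{z\in C^e: zV=0\},\qquad I^\perp=\{a\in A: Ia=0\}.$$
Let $M_I=C^e/I$, and let $m_I$ be the class of $1$.

\begin{lem}\label{perp}
The two maps $\perp$ are mutually inverse bijections.
\end{lem}

\begin{proof}
Embedding $A/V$ in a power of $A$ presents $V$ as the common kernel of some $B^e$-endomorphisms of $A$, that is, of some elements of $C^e$. So $V^{\perp\perp}=V$. Embedding $M_I$ in a power of $A$ presents $I$ as the annihilator of some elements of $A$. So $I^{\perp\perp}=I$.
\end{proof}

For a $C$-bimodule $M$, set $M^*=\Hom_{C^e}(M,A)$, a $B$-bimodule through the action on $A$. This functor is exact by Lemma~\ref{frob}. Evaluation at $m_I$ identifies $M_I^*$ with $I^\perp$.

\begin{lem}\label{tensor}
For $C$-bimodules $M,M'$, the map
$$M^*\otimes_BM'^*\longrightarrow(M\otimes_CM')^*,\qquad
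\varphi\otimes\varphi'\longmapsto\big(m\otimes m'\mapsto\varphi(m)\varphi'(m')\big),$$
is bijective.
\end{lem}

\begin{proof}
Since $B$ is semisimple, both sides turn right exact sequences in either variable into left exact sequences. Using free presentations, we may assume that $M=M'=C^e$. The map is then
$$A\otimes_BA\longrightarrow\Hom_F(C,A),\qquad a\otimes a'\longmapsto(c\mapsto aca'),$$
familiar from Hirata's theory of separable extensions \cite{Hi}. Under the identification $A\otimes A=\End_F(A)$, its domain is the quotient by the left ideal generated by the maps $x\mapsto bx-xb$, $b\in B$. A left ideal of $\End_F(A)$ consists of all maps that vanish on its common kernel. Here that kernel is $C$, so the quotient is $\Hom_F(C,A)$.
\end{proof}

For $I,J\in\Id(C)$ define
$$I*J=\Ann_{C^e}(m_I\otimes m_J),\qquad\text{where } m_I\otimes m_J\in M_I\otimes_CM_J .$$
This operation involves only the $F$-algebra $C$.

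\begin{thm}\label{ideals}
The map $V\mapsto V^\perp$ is an isomorphism of semirings from $\Sub(A,B)$ to $(\Id(C),\cap,*)$.
\end{thm}

\begin{proof}
It is bijective, and clearly takes sums to intersections. Let $I=V^\perp$ and $J=W^\perp$. By Lemma~\ref{tensor}, $VW$ is the set of values at $m_I\otimes m_J$ of the elements of $(M_I\otimes_CM_J)^*$. The element $m_I\otimes m_J$ generates a copy of $M_{I*J}$, and every homomorphism from this copy to $A$ extends, because $A$ is injective. Hence $VW=(I*J)^\perp$.
\end{proof}

\section{The biset of a sub-bimodule}

From here through Section~\ref{sec:powers}, $K$ is maximal, so that $B=C=K$ and $\Id(K)$ is the set of ideals of $K\otimes K$. We keep the notation $L$, $G$, $H$, $q=p^e$ of the introduction. Here $p$ is the characteristic if $q>1$, and is an arbitrary prime if $q=1$. Fix an algebraic closure $\Omega\supseteq L$, and let $F_s\subseteq\Omega$ be the separable closure of $F$. The $F$-embeddings $K\to\Omega$ are the restrictions $g|_K$, indexed by $G/H$.

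\subsection{Multiplicities}

For $g\in G$, let $K_{[g]}$ be the field $Kg(K)\subseteq L$, with the bimodule structure $k\cdot z\cdot k'=kzg(k')$. The simple bimodules are the residue fields of $K\otimes K$, so each is isomorphic to some $K_{[g]}$. The isomorphism class of $K_{[g]}$ depends only on $HgH$. Let $\iota(g)$ be the inseparable degree of $K_{[g]}/K$.

For a bimodule $M$, the right action of $K$ on the $\Omega$-space $\Omega\otimes_KM$ can be put in triangular form. Let $\mu_M(g)$ be the number of times the character $g|_K$ occurs on the diagonal. Then $\mu_M$ is additive in exact sequences, and
\begin{equation}\label{count}
\sum_{g\in G}\mu_M(g)=|H|\dim_KM,\qquad \mu_{K\otimes K}(g)=q\quad(g\in G).
\end{equation}

\begin{lem}\label{mult}
\begin{enumerate}
\item $\mu_M(g)$ is $\iota(g)$ times the number of composition factors of $M$ isomorphic to $K_{[g]}$. In particular $\mu_M$ is constant on double cosets.
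\item If $V\in\Sub(A,K)$ and $I=V^\perp$, then $\mu_V=\mu_{M_I}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The algebra $\Omega\otimes_KK_{[g]}$ is a product of local algebras of dimension $\iota(g)$, one for each $K$-embedding of $K_{[g]}$ in $\Omega$. These embeddings are the restrictions of the $h\in H$, and they give the distinct characters $hg|_K$. So $\mu_{K_{[g]}}$ is $\iota(g)$ on $HgH$ and $0$ elsewhere.

(2) If $M$ is simple, then $M^*$ is a nonzero vector space over the field $M$, by Lemma~\ref{frob}. The functor $*$ is exact, every simple bimodule is a composition factor of $K\otimes K$, and $(K\otimes K)^*=A$ has the same dimension as $K\otimes K$. Therefore $M^*\cong M$ for simple $M$. It follows that $V\cong M_I^*$ has the same composition factors as $M_I$.
\end{proof}

We write $\mu_I$ for $\mu_{M_I}$.

\subsection{Addition without carrying}

Let $i\oplus j$ be the result of adding the base $p$ digits of $i$ and $j$ modulo $p$. Put $[r]=\{0,\dots,r-1\}$. Then $([q],\oplus)$ is the group $(\Z/p\Z)^e$, and we identify $\Gamma$ with $G\times[q]$ and $H$ with $H\times\{0\}$.

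The \emph{Hopf--Stiefel number} $r\circ s$ is the least $k\ge0$ such that $(u+v)^k$ lies in the ideal $(u^r,v^s)$ of $\F_p[u,v]$. The following facts are well known, cf.~\cite{EK}.

\begin{lem}\label{digits}
\begin{enumerate}
\item Given $i,j$, there are $i'\le i$ and $j'\le j$ with $i'+j'=i\oplus j$ and $\binom{i'+j'}{i'}\not\equiv0\pmod p$.
\item $[r]\oplus[s]=[r\circ s]$.
\item $(cr)\circ(cs)=c(r\circ s)$ if $c$ is a power of $p$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lucas' theorem, $\binom{i+j}{i}\not\equiv0$ if and only if no carry occurs in $i+j$, and then $i+j=i\oplus j$. Each digit of $i\oplus j$ is at most the sum of the corresponding digits of $i$ and $j$. Lowering these digits gives (1). Hence $(u+v)^k\notin(u^r,v^s)$ if and only if $k\in[r]\oplus[s]$, which is (2). Finally (3) follows from (2) and $[cr]=[c]\oplus c[r]$.
\end{proof}

We shall use the following theorem of Eliahou and Kervaire \cite{EK}, proved for $p=2$ in \cite{Y}: for finite subsets $X,Y$ of a vector space over $\F_p$,
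\begin{equation}\label{EK}
|X+Y|\ge|X|\circ|Y|.
\end{equation}

\begin{defn}
For $\mu\colon G\to\{0,\dots,q\}$ let $S_\mu=\{(g,i)\in\Gamma: i<\mu(g)\}$. The set $S_\mu$ is an \emph{admissible biset} if $\mu$ is constant on double cosets of $H$ and $\iota(g)$ divides $\mu(g)$ for all $g$. For $V\in\Sub(A,K)$ we put $S(V)=S_{\mu_V}$.
\end{defn}

By Lemma~\ref{digits}(2), products in $\Gamma$ are given by
\begin{equation}\label{conv}
S_\mu S_\nu=S_{\mu*\nu},\qquad(\mu*\nu)(g'')=\max_{gg'=g''}\ \mu(g)\circ\nu(g').
\end{equation}

\begin{lem}\label{onto}
$S$ maps $\Sub(A,K)$ onto the set of admissible bisets, and $\dim_KV=|S(V)|/|H|$.
\end{lem}

\begin{proof}
By \eqref{count} and Lemma~\ref{mult}, $\mu_A=q$, each $S(V)$ is admissible, and the dimension formula holds. Since $K\otimes K$ is a product of local rings, $A$ is a direct sum over the double cosets $HgH$ of bimodules having $q/\iota(g)$ composition factors, all isomorphic to $K_{[g]}$. Given an admissible $S_\mu$, choose a submodule of length $\mu(g)/\iota(g)$ in each summand.
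\end{proof}

\section{Products of sub-bimodules}

By Theorem~\ref{ideals}, we have to compare $\mu_{I*J}$ with $\mu_I*\mu_J$. We first show that they are equal when $K$ is simple, and then prove an inequality in general.

\subsection{Simple extensions}

Let $K=F(\theta)$. The minimal polynomial of $\theta$ is $f=\prod_{gH}(x-g\theta)^q$, and $K\otimes K=K[x]/(f)$ with $x=1\otimes\theta$. Every ideal $I$ is generated by a unique monic divisor of $f$ in $K[x]$, namely
\begin{equation}\label{divisor}
f_I=\prod_{gH}(x-g\theta)^{\mu_I(g)} .
\end{equation}

Let $\eta$ be a root of $f$. Its minimal polynomial over $F_s$ is $x^q-\eta^q$, so there is a homomorphism of $F_s$-algebras
$$\delta_\eta\colon F_s(\eta)\longrightarrow\Omega[u]/(u^q),\qquad\eta\longmapsto\eta+u .$$
We apply it to polynomials coefficientwise. The next lemma says that when one root is moved infinitesimally, the others move to the same order.

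\begin{lem}\label{move}
Let $\zeta$ be a root of $f$, and suppose that $(y-\zeta)^m\in F_s(\eta)[y]$. Then $\delta_\eta\big((y-\zeta)^m\big)=(y-\zeta-u')^m$ for some generator $u'$ of the ideal $(u)$.
\end{lem}

\begin{proof}
The minimal polynomial of $\zeta$ over $F_s(\eta)$ is $y^t-\zeta^t$ for some $t\mid q$, and $t\mid m$. So it suffices to find $u'$ with $\delta_\eta(\zeta^t)=(\zeta+u')^t$. If $t=q$, then $\zeta^t\in F_s$, and $u'=u$ works.

Suppose $t<q$. The field $F_s(\zeta^t)\subseteq F_s(\eta)$ has degree $q/t$ over $F_s$. Thus $\eta$ has degree $t$ over it, so it contains $\eta^t$ and equals $F_s(\eta^t)$. Write $\zeta^t=\phi(\eta^t)$ and $\eta^t=\psi(\zeta^t)$ with $\phi,\psi\in F_s[x]$. Then $\psi(\phi(x))-x$ is divisible by the minimal polynomial $(x-\eta^t)^{q/t}$ of $\eta^t$. As $q/t\ge2$, differentiation gives $\psi'(\zeta^t)\phi'(\eta^t)=1$. Hence
$$\delta_\eta(\zeta^t)=\phi(\eta^t+u^t)=\zeta^t+\sum_{i\ge1}c_iu^{ti},\qquad c_1=\phi'(\eta^t)\neq0 .$$
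Take $u'=\sum_ic_i^{1/t}u^i$.
\end{proof}

\begin{prop}\label{simple}
If $K$ is simple, then $\mu_{I*J}=\mu_I*\mu_J$.
\end{prop}

\begin{proof}
Write $\mu=\mu_I$, $\nu=\mu_J$, and $M_J=K[y]/(f_J(y))$. By definition, $f_{I*J}$ is the minimal polynomial of $y$ over the left copy of $K$ in the commutative ring $M_I\otimes_KM_J$. It is therefore the minimal polynomial of $y$ over $\Omega$ in
$$R=\Omega\otimes_KM_I\otimes_KM_J .$$

Let $g$ run over representatives of $G/H$. By \eqref{divisor},
$$\Omega\otimes_KM_I=\prod_gR_g,\qquad R_g=\Omega[u]/(u^{\mu(g)}),$$
where the right copy of $K$ maps to $R_g$ by $\theta\mapsto g\theta+u$. This map is $\delta_{g\theta}\,g$ followed by reduction modulo $u^{\mu(g)}$. Hence $R=\prod_gR_g[y]/(\delta_{g\theta}(gf_J))$.

Now $gf_J=\prod_{g'H}(y-gg'\theta)^{\nu(g')}$ has coefficients in the separably closed field $F_s(g\theta)$. An irreducible polynomial over this field has only one root, so each factor $(y-gg'\theta)^{\nu(g')}$ has coefficients in it. By Lemma~\ref{move}, $\delta_{g\theta}$ takes this factor to $(y-gg'\theta-u')^{\nu(g')}$, where $u'$ is a generator of $(u)$ depending on $g$ and $g'$. For fixed $g$ these polynomials are pairwise comaximal, because they are so modulo the nilpotent element $u$.

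Putting $v=y-gg'\theta-u'$, we conclude that $R$ is the product, over all pairs of representatives $g,g'$, of the algebras
$$\Omega[u',v]/\big(u'^{\,\mu(g)},\,v^{\nu(g')}\big),\qquad\text{in which}\quad y=gg'\theta+u'+v .$$
In such a factor the minimal polynomial of $y$ has the single root $gg'\theta$, with multiplicity $\mu(g)\circ\nu(g')$. The minimal polynomial in $R$ is the least common multiple of these. Since $\mu$ and $\nu$ are constant on double cosets, its multiplicities are those of \eqref{conv}.
\end{proof}

\subsection{Differential operators}

Let $E$ be a field of characteristic $p$, let $Q>1$ be a power of $p$, and let $N=E(x_1,\dots,x_d)$, where $x_i^Q\in E$ and $[N:E]=Q^d$. Put $D=\End_E(N)$.

For $\alpha\in[Q]^d$, the Hasse derivative $\partial_\alpha\in D$ sends $\ell\in N$ to the coefficient of $u^\alpha$ in the image of $\ell$ under the $E$-algebra map
$$N\longrightarrow N[u_1,\dots,u_d]/(u_1^Q,\dots,u_d^Q),\qquad x_i\longmapsto x_i+u_i .$$
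Thus $\partial_\alpha(x^\gamma)=\binom\gamma\alpha x^{\gamma-\alpha}$. The $\partial_\alpha$ are left $N$-independent, by triangularity on monomials, so they form a basis of $D$. They satisfy
\begin{equation}\label{hasse}
\partial_\alpha\,\ell=\sum_{\beta\le\alpha}\partial_{\alpha-\beta}(\ell)\,\partial_\beta,\qquad
\partial_\alpha\partial_\beta=\binom{\alpha+\beta}{\alpha}\partial_{\alpha+\beta},
\end{equation}
where $\le$ is taken coordinatewise. The binomial coefficient is zero in $E$ when $\alpha+\beta\notin[Q]^d$.

\begin{lem}\label{leading}
For $N$-$N$ sub-bimodules $V,W$ of $D$, we have $\dim_NVW\ge\dim_NV\circ\dim_NW$.
\end{lem}

\begin{proof}
Order the indices lexicographically, and let $\Lambda(V)$ be the set of leading (largest) indices of nonzero elements of $V$. Then $|\Lambda(V)|=\dim_NV$.

Let $\epsilon_i$ be the $i$th unit vector. By \eqref{hasse}, $\partial_\alpha x_i-x_i\partial_\alpha$ is $\partial_{\alpha-\epsilon_i}$ if $\alpha_i>0$, and is $0$ otherwise. So if $v\in V$ has leading index $\alpha$ with $\alpha_i>0$, then $vx_i-x_iv\in V$ has leading index $\alpha-\epsilon_i$. Thus $\Lambda(V)$ is closed under lowering coordinates, and so is $\Lambda(W)$.

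Take $\alpha\in\Lambda(V)$ and $\beta\in\Lambda(W)$. Lemma~\ref{digits}(1), applied in each coordinate, gives $\alpha'\in\Lambda(V)$ and $\beta'\in\Lambda(W)$ with $\alpha'+\beta'=\alpha\oplus\beta$ and $\binom{\alpha'+\beta'}{\alpha'}\ne0$ in $E$. By \eqref{hasse}, the product of elements with leading indices $\alpha'$ and $\beta'$ has leading index $\alpha'+\beta'$. Hence $\Lambda(V)\oplus\Lambda(W)\subseteq\Lambda(VW)$. Now apply \eqref{EK} in the $\F_p$-space $([Q]^d,\oplus)$.
\end{proof}

\subsection{Enlarging $K$}

The field $K$ need not be normal, nor have generators like those of $N$. We can nevertheless reduce to Lemma~\ref{leading}, because ideals can be extended to a larger field that does not lie in $A$.

\begin{prop}\label{lower}
For every maximal subfield $K$, we have $\mu_{I*J}\ge\mu_I*\mu_J$.
\end{prop}

\begin{proof}
Separable extensions are simple, so by Proposition~\ref{simple} we may assume that $q>1$. We have $L=E\cdot L^G$, where $E/F$ is Galois with group $G$ and $L^G/F$ is purely inseparable. For a large power $Q$ of $p$, the field $L^G$ lies in $F^{1/Q}$, which is generated over $F$ by the $Q$th roots of a $p$-basis of $F$. Choose finitely many of these roots $x_1,\dots,x_d$ such that $L^G\subseteq F(x_1,\dots,x_d)$, and put $N=E(x_1,\dots,x_d)\supseteq L$. Then $[N:E]=Q^d$, the extension $N/F$ is normal, and restriction identifies $\Aut(N/F)$ with $G$.

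For an ideal $I$ of $K\otimes K$ let $\tilde I=I(N\otimes N)$, so that $M_{\tilde I}=N\otimes_KM_I\otimes_KN$. We claim that
\begin{equation}\label{extend}
\widetilde{I*J}=\tilde I*\tilde J,\qquad\mu_{\tilde I}=c\,\mu_I,
\end{equation}
where $c$ is the inseparable degree of $N/K$. For the first equality, tensor the injections
$$M_{I*J}\hookrightarrow M_I\otimes_KM_J\hookrightarrow M_I\otimes_KN\otimes_KM_J$$
with $N$ on both sides. This embeds $M_{\widetilde{I*J}}$ in $M_{\tilde I}\otimes_NM_{\tilde J}$, and takes its generator to $m_{\tilde I}\otimes m_{\tilde J}$. For the second, note that $\Omega\otimes_NM_{\tilde I}=(\Omega\otimes_KM_I)\otimes_KN$. Each occurrence of $g|_K$ in $\Omega\otimes_KM_I$ contributes a copy of $\Omega\otimes_{K,g}N$. The characters of $N$ in this space are the elements of $gH$, each occurring $c$ times. This proves \eqref{extend}.

Now $N$ is a maximal subfield of $\End_F(N)$. Let $V=\tilde I^\perp$ and $W=\tilde J^\perp$ in this algebra. Theorem~\ref{ideals}, Lemma~\ref{mult}(2) and \eqref{extend} give
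$$\mu_V=c\mu_I,\qquad\mu_W=c\mu_J,\qquad\mu_{VW}=c\mu_{I*J}.$$
With $D=\End_E(N)$ we have $\End_F(N)=\bigoplus_{g\in G}Dg$. This is the isotypic decomposition over $E\otimes E$, since $Dg$ consists of the maps $\varphi$ with $\varphi z=g(z)\varphi$ for all $z\in E$. Hence $V=\bigoplus_gV_g\,g$ for sub-bimodules $V_g\subseteq D$. As an element of $G$ is determined by its restriction to $E$, we have $\dim_NV_g=\mu_V(g)$. The same applies to $W$ and $VW$.

The component $(VW)_{gg'}$ contains $V_g\cdot gW_{g'}g^{-1}$, and $gW_{g'}g^{-1}$ is a sub-bimodule of $D$ of the same dimension as $W_{g'}$. By Lemmas~\ref{leading} and~\ref{digits}(3),
$$c\,\mu_{I*J}(gg')\ \ge\ \big(c\mu_I(g)\big)\circ\big(c\mu_J(g')\big)\ =\ c\,\big(\mu_I(g)\circ\mu_J(g')\big).$$
Dividing by $c$ finishes the proof.
\end{proof}

\subsection{The semiring of admissible bisets}

We can now assemble the main theorem.

\begin{thm}\label{main}
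Let $K$ be any maximal subfield of a central simple algebra $A/F$. The map $S$ takes $\Sub(A,K)$ onto the set of admissible $H$-bisets in $\Gamma=G\times(\Z/p\Z)^e$, and for all sub-bimodules $V,W$,
$$\dim_KV=|S(V)|/|H|,\qquad S(V)S(W)\subseteq S(VW).$$
Moreover, the following are equivalent:
\begin{enumerate}
\item[(a)] $K/F$ is a simple extension;
\item[(b)] $S(V)S(W)=S(VW)$ for all $V,W$;
\item[(c)] $S$ is injective;
\item[(d)] $\Sub(A,K)$ is finite.
\end{enumerate}
When they hold, the admissible bisets form a semiring under union and multiplication, and $S$ is an isomorphism of semirings.
\end{thm}

\begin{proof}
The first assertions are Lemma~\ref{onto} and Proposition~\ref{lower}, in view of Theorem~\ref{ideals} and \eqref{conv}.

Assume (a). Then (b) is Proposition~\ref{simple}, and (c) and (d) follow from \eqref{divisor}. The intersection of two ideals corresponds to the least common multiple of their polynomials, so $S(V+W)=S(V)\cup S(W)$. Thus $S$ is an isomorphism of semirings.

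Assume that (a) fails; then $q>1$. By Theorem~\ref{ideals} and Lemma~\ref{mult}(2), we may take $A=\End_F(K)$. Let $K_s$ be the separable closure of $F$ in $K$. If $K=K^pK_s(\theta)$ for some $\theta$, then $K=K^{p^i}K_s(\theta)$ for all $i$. This would give $K=K_s(\theta)$, which is simple by the primitive element theorem. Therefore a $p$-basis of $K$ over $K^pK_s$ has at least two elements $x,y$. So there are $F$-derivations $\partial,\partial'$ of $K$ with
$$\partial(x)=\partial'(y)=1,\qquad\partial(y)=\partial'(x)=0 .$$
The sub-bimodules $K+K(\partial+k\partial')$, for $k$ in the infinite field $K$, are distinct. Each has two composition factors, both isomorphic to $K$, and so has the biset $H\times[2]$. Hence (c) and (d) fail.

Finally let $V=K+K\partial$ and $W=K+K\partial'$. The double commutator $[[\,\cdot\,,x],y]$ kills $K+K\partial+K\partial'$ and sends $\partial\partial'$ to $1$. So $\dim_KVW\ge4$, whereas $|S(V)S(W)|/|H|=2\circ2\le3$. Hence (b) fails.
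\end{proof}

If $K/F$ is separable, then $\Gamma=G$, every $H$-biset is admissible, and $S$ is the inverse of the isomorphism $\Phi$ of \cite{MRSV}.

\section{Subalgebras and powers for $K$ simple}\label{sec:powers}

Let $K=F(\theta)$, with $q>1$. The admissibility condition then has a purely group theoretic form.

\begin{lem}\label{chain}
The sets $G_j=\{g\in G:\iota(g)\le p^j\}$ form a chain of subgroups $H\subseteq G_0\subseteq\dots\subseteq G_e=G$.
\end{lem}

\begin{proof}
The number $\iota(g)$ is the degree of $g\theta$ over $F_s(\theta)$, so $g\in G_j$ if and only if $(g\theta)^{p^j}\in F_s(\theta)$. As in the proof of Lemma~\ref{move}, this means that $F_s\big((g\theta)^{p^j}\big)=F_s(\theta^{p^j})$. So $G_j$ is the image in $G$ of the stabilizer of $F_s(\theta^{p^j})$ in $\Aut(\Omega/F)$.
\end{proof}

Thus $\Sub(A,K)$ is determined by $p$ and this chain. There is no restriction on the chain.

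\begin{exmpl}\label{realize}
Let $H=G_{-1}\subseteq G_0\subseteq\dots\subseteq G_e=G$ be finite groups, with $e\ge1$ and $G$ acting faithfully on $G/H$. Let $E$ be the rational function field over $\F_p$ whose variables are indexed by the disjoint union of the sets $G/G_j$, $-1\le j<e$. Let $t_j$ be the variable indexed by the coset $G_j$. Put $F=E^G$,
$$\theta=t_{-1}+t_0^{1/p}+\dots+t_{e-1}^{1/p^e},$$
and $K=F(\theta)\subseteq A=\End_F(K)$. The element $\theta^{p^e}\in E$ has stabilizer $H$ and is not a $p$th power. So $K$ has the given groups $G,H$, and $q=p^e$.

If $g\in G_j$ with $j\ge0$, then $(g\theta-\theta)^{p^j}\in E$, so $\iota(g)\le p^j$. If $g\in G_{j+1}\setminus G_j$, then
$$(g\theta-\theta)^{p^j}\in(gt_j-t_j)^{1/p}+E .$$
The only subfield of $F_s(\theta)$ of degree $p$ over $F_s$ is $F_s(t_{e-1}^{1/p})$. It does not contain $(gt_j-t_j)^{1/p}$, since the independent linear forms $t_{e-1}$ and $gt_j-t_j$ are $p$-independent in $E$, hence in $F_s$. So $\iota(g)>p^j$. The chain of Lemma~\ref{chain} is therefore the given one.
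\end{exmpl}

\begin{cor}
Under $S$, the subalgebras of $A$ containing $K$ correspond to the groups $G'\times[p^j]$, where $0\le j\le e$ and $H\subseteq G'\subseteq G_j$.
\end{cor}

\begin{proof}
By Theorem~\ref{main} they correspond to the admissible bisets that are subgroups. The fiber of such a subgroup over $1\in G$ is an initial segment of $p$-power order, say $[p^j]$. Every nonempty fiber is a coset of it containing $0$. So the subgroup is $G'\times[p^j]$, and this is admissible exactly when $H\subseteq G'\subseteq G_j$.
\end{proof}

In the separable case, the dimensions of the powers of $V$ stabilize within $n$ steps \cite[Section~5]{MRSV}. The inseparable part adds at most $p$ steps, however large $q$ is.

\begin{cor}
Let $0\ne V\in\Sub(A,K)$. Let $T\subseteq G$ be the support of $\mu_V$, and let $p^j$ be the least power of $p$ that is at least $r=\max\mu_V$. For $m\ge n/q+p-1$ we have $S(V^m)=T^m\times[p^j]$, and $\dim_KV^m$ is independent of $m$.
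\end{cor}

\begin{proof}
Choose $g$ with $\mu_V(g)=r$, and set $T^0=H$. We have $T^mg\subseteq T^{m+1}$, and once equality holds it persists, by multiplication with $T$ on the left. Since $1\le|T^m|/|H|\le n/q$, equality holds for $m\ge n/q-1$.

The sum of $p$ copies of $[r]$ is $[p^j]$. Indeed, this is clear for $j=0$, and otherwise $[r]$ contains both $[p^{j-1}]$ and $p^{j-1}$. So for $m\ge n/q+p-1$,
$$T^m\times[p^j]\ \supseteq\ S(V)^m\ \supseteq\ T^{m-p}g^p\times[p^j]\ =\ T^m\times[p^j].$$
Now use $S(V^m)=S(V)^m$.
\end{proof}

\section{Subfields that are not maximal}

In this section $[K:F]<n$, so that $C=\operatorname{C}_A(K)$ is a central simple $K$-algebra of degree at least $2$. Every $K$-subspace of $C$ is a sub-bimodule. In particular, over an infinite field, Theorem~\ref{main} accounts for all subfields whose semiring is finite.

The units generate the simple algebra $C$ as a ring, so we may fix $x\in C^\times\setminus K$.

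\begin{lem}\label{free}
There is $V\in\Sub(A,K)$, free of rank one over $K\otimes K$, such that the sum $V+xV+Vx$ is direct.
\end{lem}

\begin{proof}
Let $R=K\otimes K$, and let $E$ be a residue field of $R$. By Lemma~\ref{frob}, $U=E\otimes_RA$ is nonzero. It is a bimodule over the two central simple $E$-algebras obtained from $C$ through the two embeddings of $K$ in $E$, and $x$ is not central in either.

Over a common splitting field, $U$ becomes a direct sum of copies of $U_1\otimes U_2$, where $U_1$ and $U_2$ are the simple left and right modules. Choose $u_i\in U_i$ that are not eigenvectors of $x$. For $u=u_1\otimes u_2$, the vectors $u,xu,ux$ are independent. If $E$ is finite, the algebras are already split over $E$. If $E$ is infinite, independence is a nonempty Zariski open condition on $u$, and so holds at an $E$-point. In either case there is such a $u$ in $U$.

By the Chinese remainder theorem, there is $a\in A$ such that $a,xa,ax$ are independent modulo every maximal ideal of $R$. As $A$ is a projective module over a product of local rings, they are independent over $R$. Take $V=KaK$.
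\end{proof}

\begin{thm}\label{rigid}
Let $K$ be a subfield of $A/F$ that is not maximal, with centralizer $C$. Let $K'\supseteq F'$ be any subfield of a central simple algebra $A'/F'$, with centralizer $C'$. Then $\Sub(A,K)\cong\Sub(A',K')$ as semirings if and only if there is a ring isomorphism $C\to C'$ taking $F$ onto $F'$.
\end{thm}

\begin{proof}
The condition is sufficient by Theorem~\ref{ideals}. Conversely, let $\Psi$ be an isomorphism of the semirings. It preserves sums, hence inclusions and intersections, and it takes the unit $K$ to $K'$.

We first recover the ring $C$. It is the sum of the simple sub-bimodules isomorphic to $K$. Two distinct simple sub-bimodules are isomorphic if and only if their sum contains a third. Hence $\Psi(C)=C'$, and $\Psi$ restricts to an isomorphism from the lattice of $K$-subspaces of $C$ to that of $K'$-subspaces of $C'$. In dimension at least $3$, every such isomorphism is induced by a semilinear bijection, by the fundamental theorem of projective geometry \cite[Chapter~II]{Ar}. Since $\dim_KC\ge4$, we obtain a semilinear bijection $\psi\colon C\to C'$ inducing $\Psi$, which we scale so that $\psi(1)=1$.

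For $z\in C^\times$ and $y\in C$,
$$K'\psi(zy)=\Psi(Kz\cdot Ky)=K'\psi(z)\psi(y).$$
With $z$ fixed, the rule $\psi(zy)\mapsto\psi(z)\psi(y)$ thus defines a $K'$-linear endomorphism of $C'$ preserving every line. It is a scalar, and $y=1$ shows that the scalar is $1$. The elements $z$ satisfying $\psi(zy)=\psi(z)\psi(y)$ for all $y$ form a subring containing the units. So $\psi$ is a ring isomorphism.

We next recover $F$. Let $V$ be any sub-bimodule for which $V+xV+Vx$ is direct. For $\lambda\in K^\times$ put
$$X_\lambda=\big((x+\lambda)V+V(x+\lambda)\big)\cap(xV+Vx).$$
An element $(x+\lambda)v+w(x+\lambda)$, with $v,w\in V$, lies in $xV+Vx$ exactly when $\lambda v+w\lambda=0$. So
$$X_\lambda=\{xv-\lambda v\lambda^{-1}x: v\in V\}.$$
Since $x$ is invertible and $xV\cap Vx=0$, we get $X_\lambda=X_1$ if and only if $\lambda$ commutes with all elements of $V$.

The bimodule $X_\lambda$ is built from $V$, $Kx$ and $K(x+\lambda)$ by sums, products and intersections. Hence $\Psi$ takes it to the bimodule built in the same way from $\Psi(V)$, $\psi(x)$ and $\psi(\lambda)$. It also preserves directness of the sum. Therefore $\lambda$ centralizes $V$ if and only if $\psi(\lambda)$ centralizes $\Psi(V)$.

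Take $V$ as in Lemma~\ref{free}. If $\psi(\lambda)\in F'$, then $\lambda$ centralizes $V$, so $\lambda\otimes1=1\otimes\lambda$ and $\lambda\in F$. Thus $\psi^{-1}(F')\subseteq F$. Since $C'\ne K'$, the same argument applies to $\Psi^{-1}$, and $\psi(F)=F'$.
\end{proof}

\section{Criteria for $Ka$ to be Kummer}

Let $K$ be maximal again. A subspace of $A$ is \emph{Kummer} if all its elements have reduced characteristic polynomials of the form $t^n-d$. For separable $K$, the equivalence of (a), (b) and (d) below is in \cite[Section~8]{MRSV}, where it is derived from multilinear Newton identities. The argument here needs no separability, and starts from the weaker condition (c). It uses generic splitting \cite{Am} and the classical device of factoring a norm form.

\begin{thm}
Let $F$ be infinite, let $K$ be any maximal subfield, and let $0\ne a\in A$. The following are equivalent:
\begin{enumerate}
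\item[(a)] $KaK$ is Kummer;
\item[(b)] $Ka$ is Kummer;
\item[(c)] there is $m\ge1$ such that $v^m\in F$ for all $v\in Ka$;
\item[(d)] $a$ is invertible, and conjugation by $a$ induces an automorphism $\sigma$ of $K$ whose fixed field $K^\sigma$ is purely inseparable over $F$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (a)$\Rightarrow$(b)$\Rightarrow$(c). Assume (c), and let $F'$ be the function field of the Severi--Brauer variety of $A$. It is a regular extension of $F$ that splits $A$. Hence $K'=K\otimes F'$ is a field, and $A\otimes F'=\End_{F'}(K')$ with $K'$ acting by multiplication. Since $F$ is infinite, $(ka)^m$ is central for all $k\in K'$.

Let $y\in K'$ satisfy $a(y)\ne0$, and take $k=y/a(y)$. Then $ka$ fixes $y$, so the scalar $(ka)^m$ is $1$. Thus $a$ is invertible, and taking determinants gives
$$\Nm(a(y))^m=\det(a)^m\Nm(y)^m\qquad\text{for all }y\in K',$$
where $\Nm$ is the norm of $K'/F'$. Over an algebraic closure of $K'$, the polynomial $\Nm(y)$ is the product of the linear forms $\tau(y)$, each with multiplicity $q$, where $\tau$ runs over the $F'$-embeddings of $K'$. The linear form $a(y)$ divides the left side. By unique factorization, $a(y)=a(1)\tau(y)$ for some $\tau$. Then $\tau(K')=K'$, so $a$ normalizes $K'$, and hence also $K'\cap A=K$. Let $\sigma$ be the induced automorphism of $K$.

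For $k\in K^\sigma$ we have $k^m=(ka)^ma^{-m}\in F$. So any two $F$-embeddings of $K^\sigma$, viewed as linear forms, have the same $m$th power. They are therefore proportional, and hence equal. This proves (d).

Assume (d). Then $KaK=Ka$, $[K^\sigma:F]=q$, and $\sigma$ has order $s=n/q$. For $0\ne v\in Ka$, the centralizer of $K^\sigma$ is the cyclic algebra $\bigoplus_{i<s}Kv^i$, in which $v$ has reduced characteristic polynomial $t^s-v^s$. The reduced characteristic polynomial of $v$ in $A$ is the norm of this one from $K^\sigma$ to $F$, namely $(t^s-v^s)^q=t^n-v^n$. This proves (a).
\end{proof}

\section{Algebras of prime power degree}

When $n$ is a prime power, the groups can be eliminated from the inequality in Theorem~\ref{main}.

\begin{cor}
Let $n$ be a power of a prime $p$, with $F$ of any characteristic, and let $K$ be any maximal subfield of $A$. For all $V,W\in\Sub(A,K)$,
$$\dim_KVW\ \ge\ \dim_KV\circ\dim_KW .$$
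Equality always holds if $K/F$ is simple and purely inseparable. For $n=p$ and $V,W\neq0$, the bound reads $\dim_KVW\ge\min(p,\ \dim_KV+\dim_KW-1)$.
\end{cor}

\begin{proof}
First, \eqref{EK} holds for subsets of any finite $p$-group, by the following standard compression. Let $Z$ be a central subgroup of order $p$ in a finite group $\Delta$. For $X\subseteq\Delta$ put
$$X^\flat=\{(\gamma Z,i): 0\le i<|X\cap\gamma Z|\}\subseteq\Delta/Z\times\Z/p\Z .$$
Then $|X^\flat|=|X|$. The Cauchy--Davenport theorem, which is \eqref{EK} in $\F_p$, gives $X^\flat Y^\flat\subseteq(XY)^\flat$. Repeating this along a central series of a $p$-group moves $X$ and $Y$ into an elementary abelian group, without increasing the size of their product.

Now let $P$ be a Sylow $p$-subgroup of $\Gamma$. Since $[\Gamma:H]=n$ is a power of $p$, the group $P$ is transitive on $\Gamma/H$. So every coset $\gamma H$ meets $P$ in $c=|P\cap H|$ elements, and $|S(V)\cap P|=c\dim_KV$. By Theorem~\ref{main},
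$$(S(V)\cap P)(S(W)\cap P)\subseteq S(VW)\cap P .$$
Thus $c\dim_KVW\ge(c\dim_KV)\circ(c\dim_KW)$, and Lemma~\ref{digits}(3) gives the inequality. If $K/F$ is simple and purely inseparable, then $G=1$, and equality follows from Proposition~\ref{simple}.
\end{proof}

\end{document}
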